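\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of the tableaux description of type $D_n$]
{A short proof of the tableaux description of\\
the Jacobi-Trudi determinant of type $D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

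\begin{abstract}
Nakai and Nakanishi wrote the Jacobi-Trudi determinant of the quantum
affine algebra of type $D_n$ as a positive sum over tableaux on a skew
diagram. We give a short proof of their theorem, with no further
restriction on the diagram. We superpose the two halves of a tuple of
paths and collect the terms with the same superposition. For each
superposition, the coefficient in the determinant and the number of
tableaux both vanish or are the same power of $2$. This count replaces
the second involution and the folding map of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $U_q(\hat{\mathfrak g})$ be an untwisted quantum affine algebra of
classical type. A basic invariant of its finite-dimensional
representations is the $q$-character \cite{FR,FM}. Nakai and Nakanishi
\cite{NN1} attached a determinant $\chi_{\lambda/\mu,a}$ of Jacobi-Trudi
type to a skew diagram $\lambda/\mu$ and a parameter $a\in\bC$, and
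conjectured that it is a $q$-character when the columns of $\lambda/\mu$
are not too long. For types $A_n$ and $B_n$, the Gessel-Viennot method
\cite{GV} turns it directly into a sum over tableaux. For types $C_n$ and
$D_n$, negative terms survive.

The main theorem of \cite{NN2} (Theorem 5.6 there) removes these terms for
$D_n$. It states that, if $\lambda'_{i+1}-\mu'_i\le n$ for all $i$, then
\[
\chi_{\lambda/\mu,a}=\sum_{T\in\Tab(\lambda/\mu)}z_a^T,
\]
where the tableaux obey a horizontal rule, a vertical rule, and a nonlocal
\emph{extra rule}. The proof in \cite{NN2} applies two sign-reversing
involutions and then a bijection called the folding map. The folding map
is its longest part. It is composed of $2^t$-foldings for $t=1,2,\dots$,
it passes through intermediate sets defined by up to seven conditions, and
its bijectivity rests on a lemma about dual graphs. The same method is
used for $C_n$ in \cite{NN3}. A different path model, for the fundamental
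representations of type $D_n$, is given in \cite{TDL}. We know of no other
proof of the theorem for a general skew diagram.

In this paper we prove the theorem by a direct count. We keep the paths of
\cite{NN2}, and also its reflection of the lower half of a path, whose
compatibility with the weights was discovered there. Our other tool is to
superpose two nonintersecting families of paths and to exchange them along
the resulting curves. This is a known technique for Schur functions and
products of minors, due to Goulden \cite{G} and Fulmek and Kleber
\cite{FK}. It also underlies the Temperley-Lieb immanants of Rhoades and
Skandera \cite{RS} and the double-dimer model \cite{KW}. We express it by
height functions in the sense of Thurston \cite{T}. The new point is that
both sides of the theorem can be evaluated on each superposition. The only
outside results we use are the Cauchy-Binet formula, the
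Lindstr\"om-Gessel-Viennot lemma, and the Jordan curve theorem for
polygons.

The determinant is defined in Section \ref{sec:det}. The proof then has
three steps.

In Section \ref{sec:paths} we write $\chi_{\lambda/\mu,a}$ as a signed sum
over pairs of nonintersecting families in one strip. Up to a constant, the
two families carry the same weight function (Proposition \ref{prop:first}).

In Section \ref{sec:contours} we group the pairs by their superposition.
A superposition determines a system of disjoint curves, and the pairs
belonging to it are obtained by choosing signs on these curves. The sum
over the signs is a product of factors $1\pm1$
(Theorem \ref{thm:positive}).

In Section \ref{sec:tableaux} we count the tableaux with a given
superposition and find the same product (Theorem \ref{thm:main}). The
reason is as follows. Each factor that can vanish belongs to a region, and
it vanishes when a certain number attached to the region is odd. In a
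tableau the region has a nonnegative \emph{level}. At a positive level the
horizontal and vertical rules already force this number to be even. At
level $0$, its evenness is exactly the extra rule.

The elementary correspondence between paths and tableaux is verified in
Appendix \ref{sec:app}. We take the extra rule in the form $(\bE)$ in
which the main theorem of \cite{NN2} is stated. Its rewording in terms of
configurations of entries \cite[Section 5.3]{NN2} does not involve the
determinant, and we do not discuss it.

\section{The Jacobi-Trudi determinant of type $D_n$}\label{sec:det}

We recall the definitions from \cite{NN2}. Fix $n\ge2$, and put
$I=\{1,\dots,n,\ol n,\dots,\ol1\}$. The commutative ring $\cZ$ has
generators $z_{i,a}$ ($i\in I$, $a\in\bC$) and relations
\begin{equation}\label{eq:rel}
z_{i,a}\,z_{\ol i,a-2n+2i}=z_{i-1,a}\,z_{\ol{i-1},a-2n+2i}
\qquad(1\le i\le n),
\end{equation}
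where $z_{0,a}=z_{\ol0,a}=1$. By induction on $i$, every generator is
invertible. With a variable $X$ such that $Xz_{i,a}=z_{i,a-2}X$, define
$e_{r,a}\in\cZ$ by
\begin{multline}\label{eq:E}
\sum_{r\ge0}e_{r,a}X^r=(1+z_{1,a}X)\cdots(1+z_{n,a}X)\\
\times(1-z_{\ol n,a}Xz_{n,a}X)^{-1}(1+z_{\ol n,a}X)\cdots(1+z_{\ol1,a}X),
\end{multline}
and $e_{r,a}=0$ for $r<0$.

Let $\lambda/\mu=\{(i,j)\mid\mu_i<j\le\lambda_i\}$ be a skew diagram, let
$\lambda'$ and $\mu'$ be the conjugate partitions, and put $l=\lambda_1$.
The \emph{Jacobi-Trudi determinant} is
\begin{equation}\label{eq:JT}
\chi_{\lambda/\mu,a}=
\det\bigl(e_{\lambda'_i-\mu'_j-i+j,\;a-2(\mu'_j-j+1)}\bigr)_{1\le i,j\le l}.
\end{equation}
Throughout the paper, $a$ is fixed and $\lambda/\mu$ satisfies the
\emph{positivity condition}
\begin{equation}\label{eq:pos}
\lambda'_{i+1}-\mu'_i\le n\qquad(1\le i<l).
\end{equation}
It is used only through Lemma \ref{lem:outer}. The symbol $\equiv$ means
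congruence modulo $2$.

\section{Gessel-Viennot paths and a signed sum}\label{sec:paths}

In this section we cut each path at its middle and apply the
Gessel-Viennot method to the two halves separately.

\subsection{Paths and their weights}

A point $(x,m)\in\bZ^2$ has \emph{height} $m$ and is drawn at horizontal
position $x-m/2$. (It is the point $(x,m-x)$ of \cite{NN2}.) There are
three kinds of steps:
\begin{gather*}
\text{NE}:(x,m)\to(x+1,m+1),\qquad \text{NW}:(x,m)\to(x,m+1),\\
\text{E}:(x,0)\to(x+1,0).
\end{gather*}
A \emph{path} $p$ goes from height $-n$ to height $n$ and has an even
number of E-steps. An NE-step from height $m$ has label $n+1+m$ if $m<0$,
and $\ol{n-m}$ if $m\ge0$. The E-steps have labels
$\ol n,n,\dots,\ol n,n$ in this order. A step from $(x,m)$ with label $i$
has weight $z_{i,a-2x}$, and an NW-step has no label and weight $1$. Let
$z_a^p$ be the product of the weights of the steps. Expanding
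\eqref{eq:E}, we see that the $(i,j)$ entry of \eqref{eq:JT} is the sum of
$z_a^p$ over the paths from $u_j$ to $v_i$, where
\[
u_j=(\mu'_j+1-j,\,-n),\qquad v_i=(\lambda'_i+1-i,\,n).
\]

An \emph{upper path} $\eta$ consists of NE- and NW-steps through points
$(\eta(r),r)$, $0\le r\le n$. The part of $p$ after its E-steps is an upper
path $\beta$. The part before them is sent to an upper path $\gamma$ by the
\emph{dual map}
\[
(x,-r)\mapsto(x+r-1,\,r).
\]
(In \cite{NN2}, this part is called $\alpha$, and $\gamma$ is $\alpha^*$.)
The E-steps run from $(\gamma(0)+1,0)$ to $(\beta(0),0)$. Hence paths
correspond bijectively to the pairs $(\gamma,\beta)$ of upper paths with
$\theta(\beta(0)-\gamma(0))=1$, where
\[
\theta(k)=\begin{cases}1,&\text{if $k$ is positive and odd},\\
0,&\text{otherwise}.\end{cases}
\]

For $1\le r\le n$, put
\[
\omega_r(x)=z_{n+1-r,\,a-2x+2r-2},\qquad
\ol\omega_r(x)=z_{\ol{n+1-r},\,a-2x}.
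\]
An NW-step of $\gamma$ from $(x,r-1)$ contributes $\omega_r(x)$ to $z_a^p$,
and an NE-step of $\beta$ from $(x,r-1)$ contributes $\ol\omega_r(x)$. The
other steps of $\gamma$ and $\beta$ contribute $1$. Define $f(x)\in\cZ$ for
$x\in\bZ$ by
\[
f(0)=f(1)=1,\qquad f(x+1)=f(x-1)\,\ol\omega_1(x)\,\omega_1(x+1).
\]
Then the E-steps together contribute $f(\beta(0)-1)/f(\gamma(0))$. For any
upper path $\eta$, set
\[
w(\eta)=f(\eta(0))^{-1}\prod_{r:\ \eta(r)=\eta(r-1)}\omega_r(\eta(r)).
\]

\begin{lem}\label{lem:weight}
There is a function $g:\bZ\to\cZ$ such that
$z_a^p=g(\beta(n))\,w(\gamma)\,w(\beta)$ for every path $p=(\gamma,\beta)$.
\end{lem}

\begin{proof}
Put $g_0(x)=f(x)f(x-1)$ and $g_r(x)=g_{r-1}(x)/\omega_r(x)$. We claim that
\[
g_r(x+1)=g_{r-1}(x)\,\ol\omega_r(x)\qquad(1\le r\le n).
\]
For $r=1$ this is the definition of $f$. The step from $r$ to $r+1$ is the
identity
$\omega_r(x)\ol\omega_r(x)=\omega_{r+1}(x+1)\ol\omega_{r+1}(x)$, which is
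\eqref{eq:rel} for $i=n+1-r$.

Thus $g_r(\beta(r))$ is multiplied by $\ol\omega_r$ at an NE-step of
$\beta$ and divided by $\omega_r$ at an NW-step. It follows that $\beta$
contributes $g_n(\beta(n))w(\beta)/f(\beta(0)-1)$ to $z_a^p$. Multiply this
by the contribution $f(\gamma(0))w(\gamma)$ of $\gamma$ and by that of the
E-steps, and take $g=g_n$.
\end{proof}

\subsection{The signed sum}

A tuple $(\eta_1,\dots,\eta_l)$ of upper paths is \emph{nonintersecting} if
$\eta_1(r)>\dots>\eta_l(r)$ for all $r$. Let $\cH$ be the set of pairs
$(\gamma;\beta)$ of nonintersecting $l$-tuples with
\[
\gamma_i(n)=\mu'_i+n-i,\qquad\beta_i(n)=\lambda'_i+1-i.
\]
For such a pair we always write $c_i=\gamma_i(0)$ and $b_i=\beta_i(0)$, and
we put
\[
z_a^{(\gamma;\beta)}=\prod_{i=1}^l g(\beta_i(n))w(\gamma_i)w(\beta_i),
\qquad
\Delta(c;b)=\det\bigl(\theta(b_j-c_i)\bigr)_{1\le i,j\le l}.
\]

\begin{prop}\label{prop:first}
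We have
$\displaystyle\chi_{\lambda/\mu,a}
=\sum_{(\gamma;\beta)\in\cH}\Delta(c;b)\,z_a^{(\gamma;\beta)}$.
\end{prop}

\begin{proof}
Let $W(x,x')$ be the sum of $w(\eta)$ over the upper paths with $\eta(0)=x$
and $\eta(n)=x'$. By Lemma \ref{lem:weight}, the $(j,i)$ entry of
\eqref{eq:JT} is the finite sum
\[
g(\lambda'_j+1-j)\sum_{c,b\in\bZ}
W(c,\mu'_i+n-i)\,\theta(b-c)\,W(b,\lambda'_j+1-j).
\]
Apply the Cauchy-Binet formula to this product of three matrices. For
strictly decreasing sequences $(x_i)$ and $(x'_i)$, the
Lindstr\"om-Gessel-Viennot lemma \cite{L,GV} says that $\det(W(x_i,x'_j))$
is the sum of $\prod_iw(\eta_i)$ over the nonintersecting tuples with
$\eta_i(0)=x_i$ and $\eta_i(n)=x'_i$. This gives the formula.
\end{proof}

\section{Contours and a positive sum}\label{sec:contours}

In this section we divide $\cH$ into classes of constant weight and sum
$\Delta$ over each class.

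\subsection{Units and levels}

The lattice cuts the strip of heights $0\le r\le n$ into squares, and into
triangles along its two edges. These cells are the \emph{units}. We write
$U(x,r)$ for the unit with left vertex $(x,r)$ and right vertex $(x+1,r)$.
It is a \emph{bottom} unit if $r=0$ and a \emph{top} unit if $r=n$. Its
\emph{right neighbors} are those among
\begin{equation}\label{eq:nbr}
U(x+1,r),\qquad U(x+1,r+1),\qquad U(x,r-1)
\end{equation}
that exist. Two units are \emph{adjacent} if one is a right neighbor of the
other. Equivalently, the left or right vertex of one is a vertex of the
other.

For a nonintersecting $l$-tuple $\eta$, define a function on units by
$N_\eta(x,r)=\#\{i\mid\eta_i(r)>x\}$. The function $N=N_\eta$ satisfies
\begin{equation}\label{eq:N}
N(U)-N(U')\in\{0,1\}\quad\text{if $U'$ is a right neighbor of $U$}.
\end{equation}
Indeed, for the three units \eqref{eq:nbr}, the difference counts the paths
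that pass through $(x+1,r)$, that leave it by an NW-step, and that enter it
by an NE-step, respectively. Conversely, let $N$ satisfy \eqref{eq:N} and
decrease from $l$ to $0$ along the top row. Since
$N(x+1,r+1)\le N(x,r)\le N(x,r+1)$, it does so along every row, and
$\eta_i(r)=\min\{x\mid N(x,r)<i\}$ is the unique nonintersecting tuple with
$N=N_\eta$.

\begin{defn}
The \emph{superposition} $s$ and the \emph{level} $d$ of
$(\gamma;\beta)\in\cH$ are the functions
\[
s=N_\beta+N_\gamma,\qquad d=N_\beta-N_\gamma.
\]
A \emph{class} is a nonempty set consisting of all elements of $\cH$ with a
given superposition. For a fixed class, a unit is \emph{black} if $s$ is
even on it, and \emph{white} otherwise.
\end{defn}

Note that $d\equiv s$, and that the values of $d$ on the top row depend
only on $\lambda/\mu$.

\begin{lem}\label{lem:class}
All elements of a class $C$ have the same weight, denoted by $z_a^C$. They
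correspond bijectively, through their levels, to the integer functions $d$
on units that have the prescribed top row and satisfy, for adjacent $U$ and
$U'$,
\[
|d(U)-d(U')|=\begin{cases}0,&\text{if $U$ and $U'$ have the same color},\\
1,&\text{otherwise}.\end{cases}
\]
\end{lem}

\begin{proof}
The differences of $s$ tell how many of the $2l$ paths start at each point
and how many use each NW-step. These numbers determine the weight.

From a unit to a right neighbor, $s$ drops by $0$, $1$, or $2$. The two
functions $(s\pm d)/2$ both satisfy \eqref{eq:N} if and only if $d$ drops
by $0$, $\pm1$, or $0$, respectively. This proves the second statement.
\end{proof}

\subsection{The bottom row}

Let $y_1\ge\dots\ge y_{2l}$ be the list obtained by merging
$b_1,\dots,b_l$ and $c_1,\dots,c_l$. Put $y_0=+\infty$ and
$y_{2l+1}=-\infty$. Then $s(x,0)=k$ if and only if $y_{k+1}\le x<y_k$, so
the list depends only on the class. We call the list, or the class,
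\emph{regular} if
\[
y_{2k-1}-y_{2k}\ \text{is odd for}\ k=1,\dots,l.
\]
A \emph{gap} is a maximal run of black bottom units, and its \emph{length}
is the number of its units. In a regular class, the gaps are the nonempty
ones among the intervals $y_{2k+1}\le x<y_{2k}$. The two infinite gaps have
level $0$.

\begin{lem}\label{lem:Delta}
If the list is regular and $0\le d(x,0)\le2$ for all $x$, then
\[
\Delta(c;b)=(-1)^{\#\{x\,\mid\,d(x,0)=2\}}.
\]
Otherwise $\Delta(c;b)=0$.
\end{lem}

\begin{proof}
The statement makes sense for any strictly decreasing integer sequences $c$
and $b$ of length $l$. We use induction on $l$, the case $l=0$ being
trivial. Put $b_j=-\infty$ for $j>l$. In the matrix $(\theta(b_j-c_i))$, a
column with $b_j\le c_1$ has first entry $0$, and a column with
$b_j\ge c_1$ depends only on the parity of $b_j$.

If $b_1\le c_1$, the first row vanishes, and $d(c_1-1,0)<0$ or $y_1=y_2$.
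If $b_3\ge c_1$, two of the first three columns agree, and $d(c_1,0)\ge3$
or $y_3=y_4$. So we may assume $b_1>c_1>b_3$. Then $y_1=b_1$ and
$y_2=\max(c_1,b_2)$. If $y_1-y_2$ is even, the first row vanishes or the
first two columns agree. So we may also assume that $y_1-y_2$ is odd.

If $c_1\ge b_2$, the first row is $(1,0,\dots,0)$, and
\[
\Delta(c;b)=\Delta(c_2,\dots,c_l;\,b_2,\dots,b_l).
\]
If $c_1<b_2$, the first row has a single $1$. It is in column $1$ if
$b_2-c_1$ is even, and in column $2$ otherwise. The other of these two
columns has $b_j\equiv c_1$, so
\[
\Delta(c;b)=(-1)^{b_2-c_1}\Delta(c_2,\dots,c_l;\,c_1,b_3,\dots,b_l).
\]
In both cases the shorter pair has the list $y_3,\dots,y_{2l}$, and its
level is $d(x,0)$ for $x<c_1$ and $0$ for $x\ge c_1$. For $x\ge c_1$ we
have $0\le d(x,0)\le2$, and the value $2$ occurs $\max(b_2-c_1,0)$ times.
This completes the induction.
\end{proof}

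\subsection{Contours}\label{sec:arches}

Fix a class $C$. Redraw $U(x,r)$ as the brick
\[
[\,x-\tfrac r2,\ x-\tfrac r2+1\,]\times[\,r-\tfrac12,\ r+\tfrac12\,].
\]
The bricks form a wall, in which two bricks share an edge exactly when the
units are adjacent. Only finitely many bricks are white. Three bricks meet
at each interior corner, so either none or two of the three edges there
separate different colors. Hence the edges separating different colors form
finitely many disjoint simple curves, which we call \emph{contours}. The
units along one side of a contour form a chain of adjacent units of one
color. By Lemma \ref{lem:class}, they have a common level.

A contour is a \emph{loop} if it is closed, and an \emph{arch} if both of
its ends are on the lower edge of the wall. Every other contour has an end
on the upper edge. A loop or an arch $K$ encloses finitely many units, none
of which is a top unit. For an element of $C$, let the \emph{sign}
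$\varepsilon(K)=\pm1$ be the level on the inner side of $K$ minus the level
on its outer side.

\begin{lem}\label{lem:signs}
Every assignment of signs to the loops and arches comes from exactly one
element of $C$.
\end{lem}

\begin{proof}
The function $d$ is determined by its top row and its jumps across the
contours. If a contour reaches the upper edge, its jump is seen in the top
row. So the signs determine $d$. Subtracting $2\varepsilon(K)$ from $d$ on
all units inside $K$ reverses the sign of $K$ and changes no other jump. By
Lemma \ref{lem:class}, the result is again the level of an element of $C$.
\end{proof}

A bottom unit is \emph{exposed} if it lies inside no arch.

\begin{lem}\label{lem:outer}
An exposed unit is joined to a top unit by a chain of adjacent units of one
color. Its level is the same for all elements of $C$, and is at most $1$.
\end{lem}

\begin{proof}
Walk to the right along the bottom row. On meeting a contour, follow it
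without crossing it. The walk stays outside every arch. So the contour
either leads to the top row, or is an arch met at its left end. In the
second case we return to the bottom row beyond its right end and continue.
If no contour leads us to the top, we arrive at the far right, where all
units are black, and we go up there.

Finally, \eqref{eq:pos} says that $\beta_{i+1}(n)\le\gamma_i(n)$. Hence
$N_\beta\le N_\gamma+1$ on the top row.
\end{proof}

The \emph{color} of an arch $K$ is the color of its inner side. Its
\emph{children} $K_1,\dots,K_k$ ($k\ge0$) are the outermost arches inside
$K$, from left to right. A contour with an end between the ends of $K$ is
an arch inside $K$. Therefore the bottom units inside $K$ and outside its
children form $k+1$ runs $J_0,\dots,J_k$, each of one color. The runs
$J_{j-1}$ and $J_j$ are joined by the outer side of $K_j$. So all these runs
have the color and the level of the inner side of $K$, and the children
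have the opposite color.

Suppose that $K$ is black. Then $J_0,\dots,J_k$ are gaps, and we put
\[
\nu(K)=\#\{j\mid J_j\ \text{has odd length}\}.
\]
Every gap is exposed or belongs in this way to exactly one black arch. We
call $\{K,K_1,\dots,K_k\}$ the \emph{family} of $K$. Write $t_0=t_{k+1}$ for
the level on the outer side of $K$, and
\begin{equation}\label{eq:t}
t=t_0+\varepsilon(K),\qquad t_j=t+\varepsilon(K_j)\quad(1\le j\le k)
\end{equation}
for the levels on the inner sides of $K$ and $K_j$. The gap $J_j$ has level
$t$, and the two white bottom units next to it have levels $t_j$ and
$t_{j+1}$.

\begin{defn}
A class $C$ is \emph{admissible} if it is regular and no exposed unit has
negative level. In that case, put
\[
M(C)=2^{\#\{\text{loops}\}}\prod_{K:\ \text{black arch}}
\bigl(1+(-1)^{\nu(K)}\bigr).
\]
For any other class, put $M(C)=0$.
\end{defn}

\subsection{The sum over a class}\label{sec:procedure}

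Let $C$ be admissible. We describe a procedure, used twice below, that
lists the elements of $C$ with $d\ge0$ on the bottom row. By Lemma
\ref{lem:signs}, we have to choose signs.

The signs of the loops do not affect the bottom row and are free. By Lemma
\ref{lem:outer}, an exposed unit has level $0$ if it is black, and $1$ if
it is white. So a white arch lying inside no other arch must have sign $+1$
and inner level $1$. The remaining arches are partitioned into the families
of the black arches. We choose their signs one family at a time, from the
outside inward. When we reach a family, its number $t_0$ is already known:
it is $1$, or it is one of the numbers $t_j$ of an earlier family. By
\eqref{eq:t}, choosing its signs means choosing
\begin{equation}\label{eq:choice}
t\in\{t_0-1,\,t_0+1\},\qquad t_1,\dots,t_k\in\{t-1,\,t+1\}.
\end{equation}
The numbers so chosen are the remaining levels on the bottom row, so they
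must be nonnegative. The $t_j$ are odd and $t$ is even.

\begin{thm}\label{thm:positive}
Under the condition \eqref{eq:pos}, we have
\[
\chi_{\lambda/\mu,a}=\sum_{C:\ \mathrm{class}}M(C)\,z_a^C.
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:first} and Lemma \ref{lem:class}, it suffices to
show that the sum of $\Delta(c;b)$ over a class $C$ is $M(C)$. We use Lemma
\ref{lem:Delta}. If $C$ is not admissible, every term is zero. If $C$ is
admissible, the nonzero terms are those with $t_j=1$ for all $j$ in all
families. The family of $K$ then has two choices in \eqref{eq:choice}. The
choice $t=0$ contributes the factor $1$, and the choice $t=2$ contributes
$(-1)^{\nu(K)}$. Each loop contributes the factor $2$.
\end{proof}

\section{The tableaux description}\label{sec:tableaux}

In this section we state the rules of \cite{NN2} and show that each class
$C$ contains exactly $M(C)$ tableaux obeying them.

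\subsection{The three rules}

Order $I$ partially by
\[
1\prec\dots\prec n-1\prec n,\ \ol n\prec\ol{n-1}\prec\dots\prec\ol1,
\]
where $n$ and $\ol n$ are incomparable and both lie between $n-1$ and
$\ol{n-1}$. A \emph{tableau} is a map $T:\lambda/\mu\to I$, and its weight
is $z_a^T=\prod_{(i,j)}z_{T(i,j),\,a+2(j-i)}$. It is an \emph{HV-tableau}
if neighboring entries obey the horizontal and vertical rules:
\begin{itemize}
\item[$(\bH)$] $T(i,j)\preceq T(i,j+1)$, or $T(i,j)=n$ and $T(i,j+1)=\ol n$.
\item[$(\bV)$] $T(i,j)\not\succeq T(i+1,j)$.
\end{itemize}
The $j$th column of an HV-tableau is the sequence of labels of a unique
path $p_j=(\gamma_j,\beta_j)$ from $u_j$ to $v_j$. The next proposition is
\cite[Proposition 5.5]{NN2} in our coordinates. It is proved in Appendix
\ref{sec:app}.

\begin{prop}\label{prop:HV}
The map $T\mapsto(\gamma;\beta)$ is a weight-preserving bijection from the
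HV-tableaux onto the elements of $\cH$ such that, for all $i$,
\begin{equation}\label{eq:HV}
\begin{gathered}
b_i-c_i\ \text{is positive and odd},\\
b_{i+1}-c_i\ \text{is even if it is positive}.
\end{gathered}
\end{equation}
\end{prop}

We identify an HV-tableau with its image. Put $\gamma_0(r)=+\infty$ and
$\beta_{l+1}(r)=-\infty$.

\begin{defn}[{\cite[Section 4]{NN2}}]
Let $T=(\gamma;\beta)$ be an HV-tableau.
\begin{enumerate}
\item $U(x,r)$ is a \emph{$\II$-unit} if
$\beta_{i+1}(r)\le x<\gamma_i(r)$ for some $0\le i\le l$. It is a
\emph{boundary} $\II$-unit if this holds with $i=0$, with $i=l$, or with
$r=n$.
\item A \emph{$\II$-region} is a connected component of the set of
$\II$-units, under adjacency, that contains a bottom unit and no boundary
$\II$-unit.
\item An \emph{even hole} is a run of bottom units $b_{i+1}\le x<c_i$
($1\le i<l$) for which $c_i+1-b_{i+1}$ is positive and even. A
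$\II$-region is \emph{odd} if it contains an odd number of even holes.
\end{enumerate}
\end{defn}

\begin{rem}
In \cite{NN2} a region is drawn together with its image under the dual map.
The two halves lie in disjoint strips and are connected by joining each
bottom unit to its dual. We record only the upper half.
\end{rem}

Let $\Tab(\lambda/\mu)$ be the set of HV-tableaux obeying the extra rule:
\begin{itemize}
\item[$(\bE)$] No $\II$-region is odd.
\end{itemize}

\begin{thm}[{Nakai and Nakanishi \cite[Theorem 5.6]{NN2}}]\label{thm:main}
If $\lambda/\mu$ satisfies \eqref{eq:pos}, then
\[
\chi_{\lambda/\mu,a}=\sum_{T\in\Tab(\lambda/\mu)}z_a^T.
\]
\end{thm}

\subsection{The rules in terms of levels}

\begin{lem}\label{lem:HV}
An element of $\cH$ is an HV-tableau if and only if its class is regular,
$d\ge0$ on the bottom row, and the following holds:
\begin{itemize}
\item[$(\bG)$] A gap of positive level has odd length exactly when the two
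white bottom units next to it have different levels.
\end{itemize}
\end{lem}

\begin{proof}
We have $d\ge0$ on the bottom row if and only if $b_i\ge c_i$ for all $i$.
The equality $b_i=c_i$ would give $y_{2i-1}=y_{2i}$. So both \eqref{eq:HV}
and the conditions of the lemma imply $b_i>c_i$ for all $i$, and we assume
this.

In the list $y_1,\dots,y_{2l}$, put $c_i$ before $b_j$ if they are equal.
Cut the list after each $c_i$ with $c_i\ge b_{i+1}$. Each piece consists of
the $b_i$ and $c_i$ with $i$ in some interval. Give $b_i$ the \emph{mark}
$b_i+i$, and $c_i$ the mark $c_i+i+1$, modulo $2$. Then \eqref{eq:HV} says
that the mark is constant on each piece.

Let $1\le k<2l$, and let $y_1,\dots,y_k$ consist of $P$ of the $b$'s and $Q$
of the $c$'s. There is a cut after $y_k$ if $P=Q$, and otherwise $P>Q$. The
marks of $y_k$ and $y_{k+1}$ are as follows:
\[
\begin{array}{c|cc}
 &\text{if it is a }b&\text{if it is a }c\\ \hline
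y_k& y_k+P& y_k+Q+1\\
y_{k+1}& y_{k+1}+P+1& y_{k+1}+Q
\end{array}
\]
If $k$ is odd, then $P\equiv Q+1$, and the marks agree if and only if
$y_k-y_{k+1}$ is odd. These conditions are the regularity, which we now
assume.

If $k$ is even, then $P\equiv Q$. The marks agree if and only if
$y_k-y_{k+1}$ is odd for two entries of the same kind, and even for two
entries of different kinds. This is automatic when $y_k=y_{k+1}$. Otherwise
the two entries bound a gap of level $P-Q$, and they are of the same kind
exactly when the white units next to this gap have different levels. So the
conditions for even $k$ with $P>Q$ are $(\bG)$.
\end{proof}

\begin{lem}\label{lem:extra}
An HV-tableau obeys $(\bE)$ if and only if $\nu(K)$ is even for every black
arch $K$ whose inner side has level $0$.
\end{lem}

\begin{proof}
The inequality $\beta_{i+1}(r)\le x<\gamma_i(r)$ means
$N_\beta(x,r)\le i\le N_\gamma(x,r)$. So the $\II$-units are the units with
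$d\le0$. Since $d\ge0$ on the bottom row, the bottom $\II$-units form the
gaps of level $0$. The finite gaps of level $0$ are the nonempty runs
$b_{i+1}\le x<c_i$, and the even holes are those of odd length.

By Lemma \ref{lem:outer}, a component of $\II$-units containing an exposed
gap contains a top unit. So it is not a $\II$-region.

Any other gap of level $0$ belongs to a black arch $K$ with $t=0$. Its
component $V$ contains all of $J_0,\dots,J_k$, since they are joined along
the outer sides of the children. The levels $t_0,\dots,t_k$ occur on the
bottom row, so they all equal $1$. Hence $V$ crosses neither $K$ nor any
child of $K$. Thus $V$ is finite, has no top unit, and meets the bottom row
exactly in $J_0,\dots,J_k$. If $N_\beta=0$ (resp.\ $N_\gamma=l$) at a unit
of $V$, then all units to its right (resp.\ left) in the same row would lie
in $V$, which is impossible. Therefore $V$ is a $\II$-region, and it
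contains $\nu(K)$ even holes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:positive} and Proposition \ref{prop:HV}, it suffices to
show that a class $C$ contains $M(C)$ elements of $\Tab(\lambda/\mu)$. If
$C$ is not admissible, it contains none, by Lemma \ref{lem:HV}.

Let $C$ be admissible. We follow the procedure of Section
\ref{sec:procedure} and impose the conditions of Lemmas \ref{lem:HV} and
\ref{lem:extra}. The exposed gaps have level $0$, so they impose nothing.
Consider the family of a black arch $K$. Since $t_0\ge1$, both choices
$t=t_0\pm1$ are nonnegative. Fix one of them.

\emph{Case $t=0$.} Nonnegativity forces $t_1=\dots=t_k=1$. Condition
$(\bG)$ does not apply to the gaps of $K$, and the extra rule requires that
$\nu(K)$ be even.

\emph{Case $t\ge2$.} Both values $t\pm1$ are positive, and the extra rule
does not apply to $K$. Condition $(\bG)$ says that the sequence
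$t_0,t_1,\dots,t_{k+1}$ switches between these two values exactly at the
gaps of odd length. This determines $t_1,\dots,t_k$, and it is compatible
with $t_{k+1}=t_0$ if and only if $\nu(K)$ is even.

So each of the two values of $t$ has one completion if $\nu(K)$ is even, and
none if $\nu(K)$ is odd. The family therefore has $1+(-1)^{\nu(K)}$ allowed
choices, whatever was chosen before. Each loop has two. The product of these
numbers is $M(C)$. \qed

\begin{exmp}
Let $n=2$, $\lambda=(3,3)$, and $\mu=\emptyset$. One class has the following
levels, where the bottom row is written last and all units not shown have
level $0$:
\[
\begin{array}{ccccccccc}
 & &1& &1& &1& & \\
 &1& &t& &t& &1& \\
1& &t& &t_1& &t& &1
\end{array}
\]
It has no loop and one black arch $K$, with one child and $\nu(K)=2$. So
$M(C)=2$. Its four elements have $(t,t_1)=(0,-1)$, $(0,1)$, $(2,1)$,
$(2,3)$, and their coefficients $\Delta$ are $0$, $1$, $1$, $0$. The
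tableaux are the second and the fourth elements, namely
\[
\begin{matrix}1&1&\ol2\\[2pt]2&\ol1&\ol1\end{matrix}
\qquad\text{and}\qquad
\begin{matrix}\ol2&\ol2&\ol2\\[2pt]2&2&2\end{matrix}\ .
\]
Thus the determinant and the tableaux select different elements of the
class. In \cite{NN2} the folding map carries one selection to the other.
Here we only need that they have the same size.
\end{exmp}

\appendix
\section{Proof of Proposition \ref{prop:HV}}\label{sec:app}

A column obeys $(\bV)$ if and only if it consists of a strictly increasing
word in $1,\dots,n-1$, then an alternating word in $n$ and $\ol n$, then a
strictly increasing word in $\ol{n-1},\dots,\ol1$. An alternating word is
uniquely of the form $n^{\delta}(\ol n\,n)^k\,\ol n^{\,\delta'}$ with
$\delta,\delta'\in\{0,1\}$ and $k\ge0$. So the tableaux obeying $(\bV)$
correspond bijectively to the tuples of paths $p_j$ from $u_j$ to $v_j$.
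The existence of the E-steps of these paths is the first line of
\eqref{eq:HV}. The entry $T(i,j)$ labels a step starting at first
coordinate $i-j$. Hence $z_a^T=\prod_jz_a^{p_j}$, and the weight is
preserved by Lemma \ref{lem:weight}.

The rule $(\bH)$ has two parts:
\begin{enumerate}[(a)]
\item The rows increase weakly when $n$ and $\ol n$ are identified.
\item No entry $\ol n$ has an entry $n$ immediately to its right.
\end{enumerate}

For $m\ne0$, let $(p_j(m),m)$ be the point of $p_j$ at height $m$. The
labels available below height $m$ form an initial segment $I_m$ of $I$ that
does not separate $n$ from $\ol n$, and every such segment arises. Add to
$\mu$ the boxes with entries in $I_m$. The $j$th column then has length
$p_j(m)+j-1$. Part (a) says that the result is a Young diagram for every
$m\ne0$, that is,
\begin{equation}\label{eq:order}
p_j(m)>p_{j+1}(m)\qquad(m\ne0,\ 1\le j<l).
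\end{equation}

Assume \eqref{eq:order}. At height $0$, the path $p_j$ covers the interval
$[c_j+1,b_j]$, and the cases $m=\pm1$ give $c_{j+1}\le c_j$ and
$b_{j+1}\le b_j$. We claim that (b) fails in columns $j$ and $j+1$ if and
only if
\begin{equation}\label{eq:bad}
c_j<b_{j+1}\quad\text{and}\quad c_j\equiv c_{j+1}.
\end{equation}
A failure means that a step of $p_j$ labeled $\ol n$ starts at the point
$(x,0)$ where a step of $p_{j+1}$ labeled $n$ ends. Then
$c_j+1\le x\le b_{j+1}$ and $c_j+1\equiv x\equiv c_{j+1}+1$, which gives
\eqref{eq:bad}.

Conversely, assume \eqref{eq:bad}. The point $(c_j+1,0)$ lies on both paths.
The path $p_j$ leaves it by an E-step labeled $\ol n$, unless $b_j=c_j+1$.
In that case $b_{j+1}=b_j$, and \eqref{eq:order} forces $p_j$ to leave by an
NE-step, again labeled $\ol n$. The path $p_{j+1}$ enters the point by an
E-step labeled $n$, unless $c_{j+1}=c_j$. In that case \eqref{eq:order}
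forces it to enter by an NE-step, again labeled $n$. This proves the claim.

Each of the equalities $c_j=c_{j+1}$ and $b_j=b_{j+1}$ implies
\eqref{eq:bad}. Therefore $(\bH)$ holds if and only if
$(\gamma;\beta)\in\cH$ and \eqref{eq:bad} fails for every $j$. Since
$b_{j+1}-c_{j+1}$ is odd, the last condition is the second line of
\eqref{eq:HV}. \qed

\end{document}
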